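\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\title{A self-adaptive moving mesh scheme for the complex short pulse equation whose accuracy is uniform in the carrier frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An explicit, fully discrete self-adaptive moving mesh scheme with a Lax pair is constructed for wave packets of the complex short pulse equation. For a smooth envelope of fixed width and a carrier wave number $k$, it is proved that the relative error is $O(h^2)$ in the maximum norm, where $h$ is the mesh size. The constant is independent of $k\ge1$, and the bound holds up to times of order $k^3$, which is the time scale of dispersion and nonlinearity. No relation between $h$ and $k$ is required, so one mesh interval may contain arbitrarily many carrier waves. The semi-discrete scheme of Feng, Maruno and Ohta, which needs mesh intervals $O(k^{-2})$ to keep the phase of a wave train over such times, is contained as a limit. It is also shown that the computation can be restricted to a moving window whose number of mesh points does not depend on $k$.
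\end{abstract}

\section{Introduction}

Integrable discretization of soliton equations goes back to the bilinear method of Hirota \cite{Hirota} and the Lax pair method of Ablowitz and Ladik \cite{AL}. For equations of the Wadati-Konno-Ichikawa class, such as the short pulse (SP) equation \cite{SW}, a hodograph transformation has to be discretized as well. Feng, Maruno and Ohta \cite{FMO10,FMO} did this for the SP, the coupled SP and the complex SP equations. They obtained self-adaptive moving mesh schemes with Lax pairs, in which the mesh interval is a conserved density.

These schemes were later extended to multi-component equations \cite{FMO15}, to the defocusing case \cite{FLZ} and to nonzero boundary values \cite{HMOF}. Recently Hori, Tanaka, Maruno, Ohta and Feng \cite{HTMOF} obtained a full discretization of the multi-component SP equation and tested it on exact solutions. A structure-preserving but nonintegrable moving mesh scheme was given in \cite{Sato}. In these works the mesh points sample the oscillating field itself, so the mesh has to be refined when the number of cycles in the pulse grows.

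For equations of Klein-Gordon type, methods whose accuracy is uniform in a large frequency are well developed \cite{BCZ,CCLM,BFS}. The closest to our setting are the weighted difference methods of Shi and Lubich \cite{SL}, which treat wave packets in co-moving coordinates. They are not integrable discretizations. Convergence of integrable lattices for the sine-Gordon equation was proved by Bobenko, Matthes and Suris \cite{BMS}, for a fixed solution on a fixed domain. To our knowledge, no error bound uniform in the carrier frequency has been obtained for an integrable scheme for short pulse type equations.

The aim of this article is to construct a self-adaptive moving mesh scheme for the complex SP equation which has a Lax pair (Theorem~\ref{th:lax}) and is second order accurate uniformly in the carrier frequency (Theorems~\ref{th:main} and~\ref{th:window}). Its algebraic core is the refactorization of two matrices linear in the spectral parameter. This is a known Yang-Baxter map \cite{GV,Tsuchida}. It has been used for discrete curve flows \cite{PSW}, for spin chains \cite{KP} and, by Kuk and Gabitov \cite{KG}, as an explicit scheme for the Maxwell-Bloch equations, whose second order was observed numerically. What is new here is the choice of the parameters of the map, the identification of its variables with the envelope and the mesh, and the uniform error estimate.

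The complex SP equation \cite{Feng}
\begin{equation}
u_{xt}=u+\tfrac12(|u|^2u_x)_x \label{CSP}
\end{equation}
is related to the complex coupled dispersionless (CD) system
\begin{equation}
\rho_T+\tfrac12(|u|^2)_X=0,\qquad u_{XT}=\rho u \label{CD}
\end{equation}
by the hodograph transformation $dx=\rho\,dX-\frac12|u|^2dT$, $t=T$. We take $X$ to be the arc length, so that $\rho^2+|u_X|^2=1$. Solutions of (\ref{CSP}) are understood in this parametric form, which allows loops. The scheme of \cite{FMO} is
\begin{equation}
\partial_T\delta_j=\frac{|u_j|^2-|u_{j+1}|^2}{2},\qquad
\partial_T(u_{j+1}-u_j)=\delta_j\frac{u_{j+1}+u_j}{2},\label{FMO}
\end{equation}
where $\delta_j=x_{j+1}-x_j$.

We consider the initial data
\begin{equation}
u(x,0)=k^{-2}A(x)e^{\ii kx},\qquad k\ge1,\label{data}
\end{equation}
where $A$ is any smooth complex function with compact support in $x\le-1$. For $k$ near $1$ this is a few-cycle pulse of arbitrary size. For large $k$ it is a wave packet moving with the group velocity $-k^{-2}$, and dispersion and nonlinearity both change its envelope at times $t\sim k^3$.

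The difficulty is already visible for wave trains. For constant $\delta_j=\delta$, the sequence $u_j=u_0e^{\ii(k\delta j-\omega T)}$ solves (\ref{FMO}) if $\omega=\frac\delta2\cot\frac{k\delta}2$. The corresponding solution of (\ref{CD}) has $\omega=1/k$. Since
\[
\frac1k-\frac\delta2\cot\frac{k\delta}2\ge\frac{k\delta^2}{12}\qquad(0<k\delta<2\pi),
\]
the phase error at $t=k^3$ is at least $k^4\delta^2/12$. Thus (\ref{FMO}) needs $\delta=O(k^{-2})$, which is even smaller than the wavelength.

\section{A self-adaptive moving mesh scheme for wave packets and its Lax pair}

The scheme is constructed in five steps.

\medskip\noindent
{\bf Step 1: Removing the carrier wave.}
Put $\eta=1/k$, $\xi=-X$, $s=\eta^2T$ and
\begin{equation}
u=\eta^2Ue^{-\ii k(\xi+s)},\qquad \rho=1-\eta^2\mu,\qquad x=-\xi+\eta^2\chi .\label{env}
\end{equation}
Then $u_X=\ii\eta Pe^{-\ii k(\xi+s)}$, and the CD system becomes, without approximation,
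\begin{gather}
P=U+\ii\eta U_\xi,\qquad P_s+U_\xi=\ii\eta\mu U,\label{E1}\\
\mu_s+\tfrac12(|U|^2)_\xi=0,\qquad |P|^2=2\mu-\eta^2\mu^2 .\label{E2}
\end{gather}
The hodograph transformation reads $\chi_\xi=\mu$, $\chi_s=-\frac12|U|^2$. Waves travel towards increasing $\xi$, so we work in $\xi\ge0$ with $U=\chi=0$ at $\xi=0$.

For the data (\ref{data}), the initial values are $U_0=A(x)e^{\ii\eta\chi_0}$, where
\[
\chi_0=\int_x^0\frac{|A-\ii\eta A'|^2}{1+\sqrt{1+\eta^2|A-\ii\eta A'|^2}}\,dx',\qquad \xi=-x+\eta^2\chi_0 .
\]
Hence $U_0$ is a smooth function of $(\xi,\eta)\in\mathbb R\times[0,1]$, supported in a fixed interval $1\le\xi\le\ell$. We write
\[
F_r(y)=\frac{|y|^2}{1+\sqrt{1-r^2|y|^2}}
\]
for the smaller root $F$ of $|y|^2=2F-r^2F^2$. At $s=0$ we have $\mu=F_\eta(P)$, and $\eta|P|=|u_x|/\sqrt{1+|u_x|^2}$ is bounded away from $1$ uniformly in $k$.

\medskip\noindent
{\bf Step 2: The discrete Lax pair.}
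Consider the lattice $\xi=2an$, $s=2bm$ with $a,b>0$, and put
\[
\gamma=ka,\qquad \gamma'=kb,\qquad c=1+\ii\gamma,\qquad \varepsilon^2=\eta^2+a^2 .
\]
The edge from $(n,m)$ to $(n+1,m)$ carries $(y_{n,m},\mu_{n,m})\in\mathbb C\times\mathbb R$, which approximates $(P,\mu)$. The edge from $(n,m)$ to $(n,m+1)$ carries $(z_{n,m},\nu_{n,m})\in\mathbb C\times\mathbb R$, which approximates $(U,\frac12|U|^2)$. We impose
\begin{equation}
|y|^2=2\mu-\varepsilon^2\mu^2,\qquad |z|^2=2\nu-b^2\nu^2 .\label{S0}
\end{equation}
In particular $\mu,\nu\ge0$.

We use the notation
\[
[\alpha,\beta]=\begin{pmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{pmatrix},\qquad
[\alpha,\beta][\alpha',\beta']=[\alpha\alpha'-\beta\beta'^*,\ \alpha\beta'+\beta\alpha'^*].
\]
The linear system is
\begin{equation}
\Psi_{n+1,m}=(\cC+\lambda\cA_{n,m})\Psi_{n,m},\qquad
\Psi_{n,m+1}=(\cC'+\lambda\cB_{n,m})\Psi_{n,m},\label{lax}
\end{equation}
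where $\cC=[c,0]$, $\cC'=[-\ii\gamma',0]$ and
\begin{equation}
\cA=[-\ii\gamma+\ii ca\eta\mu,\ ay],\qquad \cB=[\sigma+\ii\gamma',\ -bz],\qquad \sigma=1-b^2\nu .\label{AB}
\end{equation}

\medskip\noindent
{\bf Step 3: The compatibility condition.}
In the cell with lower left corner $(n,m)$ we drop the indices. The bottom and left edges are the \emph{inputs}. The top and right edges are the \emph{outputs}, written $\tilde y=y_{n,m+1}$, $\hat z=z_{n+1,m}$, and so on. We put
\[
\Delta y=\tilde y-y,\quad \av y=\tfrac12(\tilde y+y),\quad
\Delta z=\hat z-z,\quad \av z=\tfrac12(\hat z+z),
\]
and likewise for $\mu$, $\nu$ and $\sigma$.

\begin{theorem}\label{th:lax}
For all $a,b,k>0$ and all inputs satisfying (\ref{S0}), the compatibility condition of (\ref{lax}) determines the outputs uniquely. They are given by
\begin{equation}
\tilde\cA=\Gamma\cC^{-1}\cA\Gamma^{-1}\cC,\qquad
\hat\cB=\Gamma\cC'^{-1}\cB\Gamma^{-1}\cC',\qquad \Gamma=\cC\cB-\cC'\cA ,\label{step}
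\end{equation}
where $\Gamma$ is always invertible. The outputs satisfy (\ref{S0}) and
\begin{gather}
\av y=\av z+\ii\eta\frac{\Delta z}{2a},\label{S1}\\
(1-b^2\av\nu)\frac{\Delta y}{2b}+(1-a^2\av\mu)\frac{\Delta z}{2a}=\ii\eta\av\mu\av z,\label{S2}\\
\frac{\Delta\mu}{2b}+\frac{\Delta\nu}{2a}=0 .\label{S3}
\end{gather}
\end{theorem}

\begin{proof}
We have $\Gamma=[cr+\ii\gamma',\,b(\ii\gamma y-cz)]$ with the real number $r=1-b^2\nu-ab\mu$. The real and imaginary parts of $cr+\ii\gamma'$ are $r$ and $\gamma r+\gamma'$, which cannot both vanish. Hence $\det\Gamma>0$.

The condition $(\cC'+\lambda\hat\cB)(\cC+\lambda\cA)=(\cC+\lambda\tilde\cA)(\cC'+\lambda\cB)$ is equivalent to
\begin{equation}
\hat\cB\cC=\tilde\cA\cC'+\Gamma,\qquad \hat\cB\cA=\tilde\cA\cB .\label{comp}
\end{equation}
Eliminating $\hat\cB$ gives $\tilde\cA\cC^{-1}\Gamma=\Gamma\cC^{-1}\cA$, and (\ref{step}) follows.

Among the matrices $[\alpha,\beta]$, those of the form (\ref{AB}) are characterized by ${\rm tr}\,\cC^{-1}\cA=-2\gamma^2/|c|^2$ and ${\rm tr}\,\cC'^{-1}\cB=-2$. Moreover
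\[
\det\cA=\gamma^2+a^2(|y|^2-2\mu+\varepsilon^2\mu^2),\qquad
\det\cB=1+\gamma'^2+b^2(|z|^2-2\nu+b^2\nu^2).
\]
These traces and determinants are preserved by (\ref{step}). So the outputs have the form (\ref{AB}) and satisfy (\ref{S0}).

The $(1,2)$ and $(1,1)$ entries of the first equation of (\ref{comp}) are $c^*\hat z-cz=-\ii\gamma(y+\tilde y)$ and $\Delta\sigma=ab\Delta\mu$. These are (\ref{S1}) and (\ref{S3}). The $(1,2)$ entry of the second equation is
\[
a(\hat\sigma y-\sigma\tilde y)+2\ii b\gamma(\av y-\av z)
+\ii ab\eta(\mu\hat z+\tilde\mu z)+a^2b(\mu\hat z-\tilde\mu z)=0 .
\]
We insert
\begin{gather*}
\hat\sigma y-\sigma\tilde y=ab\Delta\mu\av y-\av\sigma\Delta y,\qquad
\mu\hat z+\tilde\mu z=2\av\mu\av z-\tfrac12\Delta\mu\Delta z,\\
\mu\hat z-\tilde\mu z=\av\mu\Delta z-\Delta\mu\av z,\qquad
2\ii\gamma(\av y-\av z)=-\Delta z .
\end{gather*}
The terms containing $\Delta\mu$ cancel by (\ref{S1}), and division by $-2ab$ gives (\ref{S2}).
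\end{proof}

Equations (\ref{S0}) and (\ref{S1})--(\ref{S3}) are a discrete analogue of (\ref{E1}) and (\ref{E2}). The scheme is the explicit map (\ref{step}), applied cell by cell with $z_{0,m}=\nu_{0,m}=0$. Since $\nu\ge0$, (\ref{S3}) shows that $\sum_n\mu_{n,m}$ does not increase with $m$. Thus $\sum_n|y_{n,m}|^2\le2\sum_n\mu_{n,0}$ for all step sizes.

\medskip\noindent
{\bf Step 4: The discrete hodograph transformation.}
The mesh points are
\begin{equation}
x_{n,m}=-2an+\eta^2\chi_{n,m},\qquad \chi_{n,m}=2a\sum_{j=0}^{n-1}\mu_{j,m}.\label{mesh}
\end{equation}
By (\ref{S3}), the mesh intervals $\delta_{n,m}=x_{n,m}-x_{n+1,m}$ obey the conservation law
\[
\delta_{n,m+1}-\delta_{n,m}=2b\eta^2(\nu_{n+1,m}-\nu_{n,m}).
\]
The mesh therefore adapts by the same mechanism as in (\ref{FMO}).

In fact (\ref{FMO}) is contained in our scheme. In the limit $b\to0$ we have $\nu=\frac12|z|^2$, and (\ref{S1}) and (\ref{S2}) give
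\[
|c|^2y_s=\ii ky-\ii k(1-\varepsilon^2\mu)\bigl(|c|^2\av z-\gamma^2y\bigr).
\]
Together with (\ref{S1}) and (\ref{S3}), this says that
\[
u_{-n}=\eta^2z_n(c^*/c)^ne^{-\ii ks/|c|^2},\qquad
\delta_{-n-1}=2a(1-\varepsilon^2\mu_n)/|c|^2
\]
solve (\ref{FMO}). For $ka\ll1$ these are close to the physical field and mesh. Otherwise they differ from (\ref{env}) and (\ref{mesh}).

\medskip\noindent
{\bf Step 5: The choice of the time step.}
For a plane wave $e^{\ii(\kappa\xi-\omega s)}$, the linearized scheme gives
\[
\frac{\tan b\omega}{b}=\frac{\kappa_a}{1-\eta\kappa_a},\qquad \kappa_a=\frac{\tan a\kappa}{a},
\]
while the exact relation is $\omega=\kappa/(1-\eta\kappa)$. At $\eta=0$ the error in $\omega$ is $\frac13(a^2-b^2)\kappa^3+\cdots$. It accumulates over $s\sim k$, so it must be removed. From now on we take
\begin{equation}
2a=2b=h .\label{cfl}
\end{equation}
The time step in $t$ is then $k^2h$, and the pulse advances by one mesh interval per step. That Courant number one makes linear advection exact is classical. We show next that with (\ref{cfl}) all nonlinear error terms also gain a factor $\eta$.

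\section{Error estimates uniform in the carrier frequency}

Fix $A$ and any $\Lambda\ge1$. We work in the square $\Omega_k=\{0\le\xi,s\le\Lambda k\}$, which covers the times $0\le t\le\Lambda k^3$, and use the cells $0\le n,m<N=\lfloor\Lambda k/h\rfloor$. Constants never depend on $k$ or $h$. We write $\|f\|=(h\sum|f|^2)^{1/2}$ for a finite family of numbers.

For a function $V$ with vertex values $V_{n,m}=V(nh,mh)$, define
\begin{equation}
y^V_{n,m}=\frac{V_{n+1,m}+V_{n,m}}2+\ii\eta\frac{V_{n+1,m}-V_{n,m}}h,\qquad
z^V_{n,m}=\frac{V_{n,m+1}+V_{n,m}}2 .\label{ref}
\end{equation}
The scheme is started with $y_{n,0}=y^U_{n,0}$, which involves only $U_0$, and $\mu_{n,0}=F_\varepsilon(y_{n,0})$. By Step 1 this is well defined for small $h$, uniformly in $k$.

\begin{theorem}\label{th:main}
There are $C$ and $h_0>0$, depending only on $A$ and $\Lambda$, such that for all $k\ge1$, all $h\le h_0$ and all edges and vertices of the lattice,
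\begin{gather}
\bigl|z_{n,m}-U(nh,(m+\tfrac12)h)\bigr|\le Ch^2,\label{T1}\\
\bigl|\chi_{n,m}-\chi(nh,mh)\bigr|\le Ch^2,\label{T2}\\
\Bigl(h\sum_n\bigl|y_{n,m}-P((n+\tfrac12)h,mh)\bigr|^2\Bigr)^{1/2}\le Ch^2 .\label{T3}
\end{gather}
\end{theorem}

In the original variables, the numerical solution at $t=k^2(m+\frac12)h$ consists of the points
\[
\Bigl(\tfrac12(x_{n,m}+x_{n,m+1}),\ k^{-2}z_{n,m}e^{-\ii k(n+m+\frac12)h}\Bigr).
\]
Both coordinates have the error $O(k^{-2}h^2)$, while the amplitude is of order $k^{-2}$ and the wavelength of order $k^{-1}$. Between mesh points, the oscillating field is recovered from (\ref{env}) by interpolating $U$ and $\chi$. No sign condition on $\rho$ is assumed, so the theorem remains valid if loops form.

\begin{theorem}\label{th:window}
Let $\vartheta>0$ and $W=h^{-\vartheta}$. Apply (\ref{step}) only in the cells with $|n-m|h\le W$, and set to zero all variables that are neither initial data nor outputs of these cells. Then (\ref{T2}) and (\ref{T3}) still hold for all $k\ge1$, and (\ref{T1}) holds with $h^{3/2}$ in place of $h^2$. Here $C$ and $h_0$ depend also on $\vartheta$.
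\end{theorem}

Thus $O(h^{-1-\vartheta})$ cells per time step suffice for every $k$. The proofs use four lemmas. The first is proved in the Appendix.

\begin{lemma}\label{lem:reg}
The problem of Step 1 has a unique smooth solution in $\Omega_k$. For every derivative $\partial^\alpha$ in $(\xi,s)$ and every $J\ge0$,
\[
|\partial^\alpha U|+|\partial^\alpha\mu|\le C_{\alpha,J}(1+|\xi-s|)^{-J}\qquad(k\ge1).
\]
Moreover $U=A_0+\eta A_1+O(\eta^2)$ in $\Omega_k$, where $A_0$ and $A_1$ are functions of $(\xi-s,\eta s)$ that do not depend on $k$.
\end{lemma}

We put $w=(1+|\xi-s|)^{-1}$. Then $\|w\|\le C$ on every row, column and anti-diagonal $n+m=j$. Given numbers $y,z,\tilde y,\hat z$ on the edges of a cell, we define their \emph{defect} $g$ by
\begin{equation}
(1-a^2\av\nu)\Delta y+(1-a^2\av\mu)\Delta z-\ii h\eta\av\mu\av z=h\eta g,\label{defect}
\end{equation}
where $\mu=F_\varepsilon(y)$, $\tilde\mu=F_\varepsilon(\tilde y)$, $\nu=F_a(z)$ and $\hat\nu=F_a(\hat z)$. Finally, let
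\[
p=\frac{\ii\gamma}{1-2\ii\gamma},\qquad q=\frac1{1-2\ii\gamma}=1+2p .
\]
Then $|p|\le\frac12$ and $|\gamma q|\le\frac12$ for all $\gamma$, and the matrix $\left(\begin{smallmatrix}q&-2p\\-2p&q\end{smallmatrix}\right)$ is unitary.

\begin{lemma}\label{lem:form}
For each $R$ there are $\varepsilon_0>0$ and $C$ with the following property. For $\varepsilon\le\varepsilon_0$ there is a function $G(y,z,g)$ on $|y|,|z|,|g|\le R$, with $C^2$ norm at most $C$, such that (\ref{S1}), (\ref{defect}) and $|y|,|z|,|\tilde y|,|\hat z|,|g|\le R$ imply
\begin{equation}
\tilde y=qy-2pz+(1+p)e,\qquad \hat z=qz-2py-pe,\qquad e=h\eta G(y,z,g).\label{form}
\end{equation}
\end{lemma}

\begin{proof}
Put $e=\Delta y+\Delta z$ and $v=2(y-z)+e$. Equation (\ref{S1}) is equivalent to $\Delta z=-pv$. This gives the first two equations of (\ref{form}), and also
\[
\tilde y-z=\tfrac12(e+qv),\qquad \hat z-y=\tfrac12(e-qv).
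\]
Now $2(\av\mu-\av\nu)=F_\varepsilon(\tilde y)-F_a(z)+F_\varepsilon(y)-F_a(\hat z)$. The function $F_r$ is smooth in $r^2$, and $\varepsilon^2-a^2=\eta^2$. Taylor's formula therefore gives
\[
\av\mu-\av\nu=l_1(e)+l_2(qv)+\eta^2H_0 ,
\]
where $l_1,l_2$ are real linear functionals. Their coefficients, and the functions $H_j$ here and below, are smooth in $(y,z,e,g)$ for $|e|\le4R$, with derivatives bounded independently of $h$ and $\eta$.

Equation (\ref{defect}) reads
\[
(1-a^2\av\nu)e=-a^2(\av\mu-\av\nu)pv+h\eta(\ii\av\mu\av z+g).
\]
Since $a^2=\frac12h\eta\gamma$, we have $a^2l_2(qv)=\frac12h\eta\,l_2(\gamma qv)$, and $\gamma q$ is bounded. Also $a^2\eta^2=\frac12h\eta\cdot a\eta$. Hence
\[
e=a^2H_1e+h\eta H_2
\]
with a real $2\times2$ matrix $H_1$. As $h\eta\le\varepsilon^2$, the map $e\mapsto h\eta(I-a^2H_1)^{-1}H_2$ is a contraction of the disc $|e|\le4R$ for small $\varepsilon$. Its unique fixed point is $h\eta G(y,z,g)$, and the implicit function theorem bounds the derivatives of $G$.
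\end{proof}

The linear part of (\ref{form}) is a quantum walk of Dirac type; see \cite{MS} for the continuum limit of such walks at fixed mass. The point of Lemma~\ref{lem:form} is that the nonlinear part is $O(h\eta)$ for all values of $kh$.

For Theorem~\ref{th:main} we compare the scheme with $V=U$. For Theorem~\ref{th:window} we use $V=\varphi(\xi-s)U$, where $\varphi(\zeta)=1$ for $|\zeta|\le W-2$, $\varphi(\zeta)=0$ for $|\zeta|\ge W-1$, and all derivatives of $\varphi$ are bounded independently of $W$.

\begin{lemma}\label{lem:cons}
For small $\varepsilon$, the values (\ref{ref}) satisfy (\ref{S1}), and their defect satisfies $|g_{n,m}|\le Ch^2w$. For $V=U$ also $|g_{n,m+1}-g_{n,m}|\le Ch^3w$.
\end{lemma}

\begin{proof}
Equation (\ref{S1}) is immediate. Put $V'=(V_\xi+V_s)/\eta$. By (\ref{E1}), $U'=\ii\mu U-\ii U_{\xi s}$, and $(\varphi U)'=\varphi U'$. So $V$ and $V'$ both obey the bounds of Lemma~\ref{lem:reg}.

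Let $V_{\pm\pm}$ be the values at the corners of the cell, the first sign referring to $\xi$. Then
\[
e=\Delta y+\Delta z=V_{++}-V_{--}+\frac{\ii\eta}h(V_{++}-V_{+-}-V_{-+}+V_{--}).
\]
Thus $e/(h\eta)$ is the mean of $V'$ over the diagonal of the cell plus the mean of $\ii V_{\xi s}$ over the cell. With all functions evaluated at the centre,
\[
\frac e{h\eta}=V'+\ii V_{\xi s}+O(h^2w),\qquad
\av\mu\av z=F_\eta(V+\ii\eta V_\xi)V+O(h^2w).
\]
The second formula uses $F_\varepsilon-F_\eta=O(h^2)$.

Next, $\tilde y-z$ and $\hat z-y$ both equal $\frac12(V_{++}-V_{--})+O(\eta)$, and hence are $O(\eta)$. Therefore $\av\mu-\av\nu=O(\eta)$. Since $\Delta z=O(hw)$, we obtain
\begin{align*}
g&=\frac e{h\eta}-\ii\av\mu\av z-a^2\Bigl(\av\nu\frac e{h\eta}+\frac{\av\mu-\av\nu}\eta\,\frac{\Delta z}h\Bigr)\\
&=V'+\ii V_{\xi s}-\ii F_\eta(V+\ii\eta V_\xi)V+O(h^2w).
\end{align*}
The explicit terms in the last line cancel wherever $V=U$, because $\mu$ is bounded and so $\mu=F_\eta(P)$ for small $\eta$. For $V=\varphi U$ and $|\xi-s|\ge W-2$ they are $O(W^{-J}w)$ for every $J$, hence $O(h^2w)$.

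Finally, regard $g$ as a smooth function of the centre of the cell. For $V=U$ each of the above formulas may be differentiated in $s$ with the same bounds, by Lemma~\ref{lem:reg}. Thus $\partial_sg=O(h^2w)$.
\end{proof}

For a set $\cD$ of cells, its inputs are the cell inputs that are not outputs of a cell in $\cD$. Its outputs are defined in the same way.

\begin{lemma}\label{lem:energy}
Let $E$ be a complex function on the edges. Suppose that in each cell of $\cD$ the pairs $E^{\rm in},E^{\rm out}\in\mathbb C^2$ satisfy
$|E^{\rm out}|\le(1+C_0h\eta)|E^{\rm in}|+f_{n,m}$. Then
\[
\|E\|_{\text{outputs of }\cD}\le e^{2C_0\Lambda}\Bigl(\|E\|_{\text{inputs of }\cD}+\sum_j\|f\|_{n+m=j}\Bigr).
\]
\end{lemma}

\begin{proof}
Start from the set of inputs of $\cD$. For $j=0,1,\dots$ replace the inputs of the cells with $n+m=j$ by their outputs. By Minkowski's inequality, the norm of $E$ on the current set is multiplied by at most $1+C_0h\eta$ and increased by at most $\|f\|_{n+m=j}$. After at most $2\Lambda/(h\eta)$ steps the current set is the set of outputs of $\cD$.
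\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:window}]
Let $K$ bound $|y^V|$ and $|z^V|$, and put $R=2K+2$. In Steps 1--3 we assume that $\varepsilon$ is small, that is, $k\ge k_0$ and $h\le h_0$.

\medskip\noindent
{\bf Step 1: The $\ell^2$ estimate.}
Let $E$ be $y-y^V$ on horizontal edges and $z-z^V$ on vertical edges. For small $h$, $E$ vanishes on all edges that are not outputs of computed cells.

Suppose that the inputs of a cell satisfy $|E|\le1$, $\mu=F_\varepsilon(y)$ and $\nu=F_a(z)$. By (\ref{S3}), $\tilde\mu+\hat\nu=\mu+\nu\le2(K+1)^2$. By (\ref{S0}) and the smallness of $\varepsilon$, it follows that $|\tilde y|,|\hat z|\le R$, $\tilde\mu=F_\varepsilon(\tilde y)$ and $\hat\nu=F_a(\hat z)$. So Lemma~\ref{lem:form} applies to the numerical solution with defect $0$, and to (\ref{ref}) with defect $g$. Writing $Y=(y^V,z^V)$ for the reference inputs, we get
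\begin{equation}
E^{\rm out}=\begin{pmatrix}q&-2p\\-2p&q\end{pmatrix}E^{\rm in}+h\eta\Phi\begin{pmatrix}1+p\\-p\end{pmatrix},\quad
\Phi=G(Y+E^{\rm in},0)-G(Y,g).\label{err}
\end{equation}
By Lemma~\ref{lem:cons},
\[
|E^{\rm out}|\le(1+Ch\eta)|E^{\rm in}|+Ch^3\eta w .
\]

If the supposition holds for all computed cells with $n+m\le j$, Lemma~\ref{lem:energy} gives $\|E\|\le Ch^2$ on their outputs, with $C$ independent of $j$. Then $|E|\le Ch^{3/2}\le1$ there, and the supposition holds for $n+m=j+1$. By induction it holds in all computed cells. Applying Lemma~\ref{lem:energy} to the cells with $m<m_0$, with $n<n_0$, or with $n+m<j$, we find
\begin{equation}
\|E\|\le Ch^2\label{l2}
\end{equation}
on the horizontal edges of any row, on the vertical edges of any column, and on the inputs of any anti-diagonal.

\medskip\noindent
{\bf Step 2: The mesh.}
By Lemma~\ref{lem:reg}, $y^V=P+O(h^2w)$ and $z^V=U+O(h^2)$ at the midpoints of the edges. So (\ref{l2}) proves (\ref{T3}), and (\ref{T1}) with $h^{3/2}$. Furthermore,
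\[
|F_\varepsilon(y)-F_\eta(P)|\le C|y-P|(|y|+|P|)+Ch^2w^2 .
\]
Summing along a row and using the Cauchy-Schwarz inequality, we see that $\chi_{n,m}$ differs by $O(h^2)$ from the midpoint rule for $\chi=\int_0^\xi\mu\,d\xi$. The error of this rule is $O(h^2)$ by Lemma~\ref{lem:reg}. This proves (\ref{T2}).

\medskip\noindent
{\bf Step 3: The maximum norm.}
Now let $V=U$ and $E'_{n,m}=(E_{n,m+1}-E_{n,m})/h$. The derivatives of $\Phi$ with respect to $E^{\rm in}$ and $g$ are bounded. Its derivative with respect to $Y$ is $O(|E^{\rm in}|+|g|)$, and $Y_{n,m+1}-Y_{n,m}=O(h)$. Taking the difference of (\ref{err}) in $m$ and using Lemma~\ref{lem:cons}, we obtain
\[
|E'^{\,\rm out}|\le(1+Ch\eta)|E'^{\,\rm in}|+Ch\eta\bigl(|E^{\rm in}_{n,m}|+|E^{\rm in}_{n,m+1}|+h^2w\bigr).
\]
By (\ref{l2}), the last term contributes $O(h^2)$ in Lemma~\ref{lem:energy}. The inputs $E'$ vanish on the column $n=0$. It remains to bound them on the row $m=0$.

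Put $d_n=z_{n,0}-z^U_{n,0}$ and $f_n=h\eta\Phi_{n,0}$. Since $y_{n,0}=y^U_{n,0}$, (\ref{err}) gives
\[
d_0=0,\qquad d_{n+1}=qd_n-pf_n,\qquad y_{n,1}-y^U_{n,1}=-2pd_n+(1+p)f_n .
\]
From $|q|^2=1-4|p|^2$ we get
\[
|d_{n+1}|^2\le|d_n|^2-4|pd_n|^2+2|pd_n||f_n|+\tfrac14|f_n|^2 .
\]
Summation gives $4\|pd\|^2\le2\|pd\|\|f\|+\frac14\|f\|^2$, hence $\|pd\|\le\|f\|$. On the other hand $|p|\ge a/(2\varepsilon)$, so $h\eta\le4\varepsilon^2|p|$ and
\[
\|f\|\le Ch\eta\|d\|+Ch^3\eta\le C\varepsilon^2\|f\|+Ch^3\eta .
\]
For small $\varepsilon$ this yields $\|f\|\le Ch^3\eta$. Thus $\|E'\|\le Ch^2$ on the horizontal edges of the row $m=0$.

Lemma~\ref{lem:energy} now gives $\|E'\|\le Ch^2$ on the vertical edges of every column. On these edges
\[
\max|E|^2\le\frac{\|E\|^2}{Nh}+2\|E\|\,\|E'\|\le Ch^4,
\]
which proves (\ref{T1}).

\medskip\noindent
{\bf Step 4: The case $1\le k\le k_0$.}
Now $\Omega_k$ is bounded, and the window contains all cells for small $h$. We treat $\mu$ as an independent unknown, so that $\rho$ may change sign. We compare $(y,\mu,z)$ with $y^U$, the exact $\mu$ at the midpoint of the edge, and $z^U$. The initial error is $O(h^2)$.

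As in Step 1, bounded inputs with $\nu=F_a(z)$ give bounded outputs with $\hat\nu=F_a(\hat z)$. Equations (\ref{S1})--(\ref{S3}) then read
\begin{gather*}
\Delta z=-\ii kh(\av y-\av z),\qquad \Delta\mu=F_a(z)-F_a(z+\Delta z),\\
\Delta y=\frac{\ii h\eta\av\mu\av z-(1-a^2\av\mu)\Delta z}{1-a^2\av\nu}.
\end{gather*}
After inserting the first equation into the others, each increment is $h$ times a function of the four edges which is uniformly Lipschitz on bounded sets. The comparison values satisfy these centred equations up to $O(h^3)$. Hence, as long as the errors stay below $1$, the largest error on the outputs of a cell is at most $1+Ch$ times the largest error on its inputs, plus $Ch^3$. Induction over the at most $2\Lambda k_0/h$ anti-diagonals bounds all errors by $Ch^2$. This gives (\ref{T1})--(\ref{T3}).
\end{proof}

\noindent
{\bf The number of time steps.}
The scheme uses about $\Lambda k/h$ time steps, which is $O(h^{-2})$ for $k\le1/h$. For $k>1/h$ the envelope can still be obtained with $O(h^{-2})$ steps. Let $z^{(1)}$ and $z^{(2)}$ be computed from the same $A$ with $\eta$ replaced by $h$ and $3h$. The edges $(n+2m+1,3m+1)$ of the first lattice and $(n,m)$ of the second have the same value of $(\xi-s,\eta s)$. By Theorem~\ref{th:main} and the expansion in Lemma~\ref{lem:reg},
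\[
z^{(1)}_{n+2m+1,3m+1}+\frac{\eta-h}{2h}\Bigl(z^{(2)}_{n,m}-z^{(1)}_{n+2m+1,3m+1}\Bigr)
\]
approximates $U$ at the corresponding point of $\Omega_k$ with error $O(h^2)$. This extrapolation is a post-processing of two integrable runs and is not itself a solution of the lattice.

\section{Concluding Remarks}

We have constructed an explicit self-adaptive moving mesh scheme for the complex SP equation which has a Lax pair and contains the scheme of \cite{FMO} as a limit. We have proved that it is second order accurate uniformly in the carrier wave number, up to any fixed multiple of the nonlinear time scale. One mesh size therefore serves the whole range from few-cycle pulses to wave packets governed by the nonlinear Schr\"odinger equation. The results are analytical, and no numerical simulations are reported.

The estimates are proved for the focusing complex SP equation and smooth, compactly supported envelopes, and their constants depend on $\Lambda$. The real SP equation is not covered, because a real pulse contains both wave numbers $\pm k$ and their harmonics. Uniformly accurate integrable schemes for that equation and for the multi-component equations of \cite{HTMOF} remain to be found.

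\section*{Appendix}

We prove Lemma~\ref{lem:reg}. We use the standard method of an approximate solution and an energy estimate; see for example \cite{KSM}.

\medskip\noindent
{\bf Step 1: Existence and polynomial bounds.}
Let $S=(u_X,\rho)\in\mathbb C\times\mathbb R$ on $-\Lambda k\le X\le0$. Then (\ref{CD}) is the ordinary differential equation
\[
(u_X)_T=\rho u,\qquad \rho_T=-{\rm Re}(u^*u_X),\qquad u=-\int_X^0u_X\,dX'
\]
in the space of $C^j$ functions of $X$. It has the form $S_T=\mathcal R(u)S$, where $\mathcal R(u)$ is real antisymmetric and linear in $u$. Hence $|S|=1$ and $|u|\le\Lambda k$.

The derivative $\partial_X^jS$ satisfies the same linear equation, with a source made of products of lower derivatives of $S$. By induction on $j$, the solution is global and $\partial_X^jS$ is bounded by a power of $k$ for $T\le\Lambda k^3$. Derivatives in $T$ are expressed through the equation. Thus
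\begin{equation}
|\partial^\alpha U|+|\partial^\alpha\mu|\le C_\alpha k^{M_\alpha}\quad\text{in }\Omega_k .\label{poly}
\end{equation}
This proves the lemma for $k$ in any bounded range. By uniqueness, $U=0$ for $\xi\le1$.

\medskip\noindent
{\bf Step 2: An approximate solution.}
With $\zeta=\xi-s$, $\tau=\eta s$ and $\mu=F_\eta(P)$, equation (\ref{E1}) becomes
\[
U_\tau=\ii U_{\zeta\zeta}-\ii\eta U_{\zeta\tau}+\ii F_\eta(U+\ii\eta U_\zeta)U .
\]
Insert $\sum_j\eta^jA_j(\zeta,\tau)$, and take as initial values the Taylor coefficients of $U_0$ in $\eta$. Then
\[
\partial_\tau A_0=\ii\partial_\zeta^2A_0+\tfrac{\ii}2|A_0|^2A_0 .
\]
For Schwartz data, this cubic Schr\"odinger equation has a global solution which is a smooth function of $\tau$ with values in the Schwartz space \cite{HNT}. Each $A_j$ with $j\ge1$ solves the equation linearized at $A_0$. Its source is a differential polynomial in the earlier terms and their conjugates, without constant term. Gronwall's inequality for the $L^2$ norms of $\partial_\zeta^lA_j$ and $(\zeta+2\ii\tau\partial_\zeta)^lA_j$ shows that $A_j$ has the same regularity.

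Let $U^J=\sum_{j\le J}\eta^jA_j$ and $P^J=U^J+\ii\eta U^J_\xi$. For large $k$,
\[
P^J_s+U^J_\xi-\ii\eta F_\eta(P^J)U^J=O(\eta^{J+2})\quad\text{in }\Omega_k,
\]
and $P-P^J=O(\eta^{J+1})$ at $s=0$. All $\tau$-derivatives of $A_j$ at $\tau=0$ are differential polynomials in the data, so they vanish for $\zeta\le1$. Taylor's formula gives
\begin{equation}
|A_j|+|\partial_\zeta A_j|\le C\tau^{J+1}(1+|\zeta|)^{-J-1}\qquad(\zeta\le1).\label{flat}
\end{equation}
In particular $U^J=O(\eta^{J+1})$ on the line $\xi=0$, where $\zeta=-s$ and $\tau=\eta s$.

\medskip\noindent
{\bf Step 3: The energy estimate.}
Put $v_1=U-U^J$, $v_2=P-P^J$ and $\Omega^r=\Omega_k\cap\{\xi+s\le r\}$. Let $r\le2\Lambda k$ be maximal such that $|v_1|,|v_2|\le1$ in $\Omega^r$. By (\ref{flat}), $r\ge1$ for large $k$. In $\Omega^r$ the function $P$ is bounded, and $\mu$ is a continuous root of the quadratic equation in (\ref{E2}) that vanishes at the origin. Hence $\mu=F_\eta(P)$ there for large $k$.

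Since $\partial_\xi v_1=-\ii k(v_2-v_1)$, we have ${\rm Re}\,[(v_2-v_1)^*\partial_\xi v_1]=0$. Therefore
\[
\partial_s|v_2|^2+\partial_\xi|v_1|^2
=2\,{\rm Re}\,[v_2^*(\partial_sv_2+\partial_\xi v_1)]
\le C\eta(|v_1|^2+|v_2|^2)+C\eta^{2J+3}.
\]
Let $I(r')$ be the integral of $|v_1|^2+|v_2|^2$ with respect to $\xi$ over the segment $\xi+s=r'$ in $\Omega_k$. Integrating over $\Omega^{r'}$ and dropping the outgoing fluxes, we get
\[
I(r')\le C\eta^{2J+1}+C\eta\int_0^{r'}I\qquad(r'\le r).
\]
Since $\eta r\le2\Lambda$, Gronwall's inequality gives $\iint_{\Omega^r}(|v_1|^2+|v_2|^2)\le C\eta^{2J}$.

\medskip\noindent
{\bf Step 4: Pointwise bounds.}
By (\ref{poly}), $v_1$ and $v_2$ have Lipschitz constants $Ck^M$, where $M$ does not depend on $J$. The set $\Omega^r$ is convex, has diameter $O(k)$ and contains the triangle $\Omega^1$. If $|v_i|=d$ at some point of $\Omega^r$, then $|v_i|\ge d/2$ on a copy of $\Omega^1$ shrunk towards this point by a factor of order $dk^{-M-1}$. Hence $d^4k^{-2M-2}\le C\eta^{2J}$, that is,
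\[
|v_1|+|v_2|\le C\eta^{(J-M-1)/2}\quad\text{in }\Omega^r .
\]
For $J>M+1$ and large $k$ the right-hand side is less than $1$. By maximality, $\Omega^r=\Omega_k$.

On unit squares we have the interpolation inequality
\[
\sup|\partial^\alpha v_1|\le C(\sup|v_1|)^{1/2}\|v_1\|_{C^{2|\alpha|}}^{1/2}.
\]
The last norm is bounded by a power of $k$ that does not depend on $J$. So for given $\alpha$ and $J'$, we can choose $J$ such that $\partial^\alpha v_1=O(\eta^{J'})$ for large $k$. In $\Omega_k$ we have $\eta\le C(1+|\xi-s|)^{-1}$, and all derivatives of $U^J$ decay rapidly in $\xi-s$, uniformly in $k$. This proves the bounds for $U$ and the expansion. The bounds for $\mu$ follow from $\mu=F_\eta(P)$. \qed

\end{document}
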